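\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The audible finite type invariants of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
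\subjclass[2020]{Primary 57K16; Secondary 57K32, 58J53}
\keywords{Finite type invariants, Casson invariant, claspers, isospectral manifolds}

\begin{abstract}
The Rokhlin invariant of a Riemannian homology 3-sphere is determined by the spectra of its Dirac and odd signature operators. It is the first of the finite type invariants, and the next one is its integer lift, the Casson invariant. We prove that no finite type invariant beyond the first is determined by spectra, even for hyperbolic metrics.

More precisely, given two integral homology spheres with the same Rokhlin invariant and an integer $n$, we construct two isospectral hyperbolic integral homology spheres which are $Y_n$-equivalent to the given ones. In particular, any two integers of the same parity are the Casson invariants of an isospectral pair. The two manifolds are 11-fold covers of a common base, and we adjust them one at a time by surgery on claspers with nonabelian monodromy.
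\end{abstract}

\maketitle

\section{Introduction}

\subsection{A spectral formula for the Rokhlin invariant}

All 3-manifolds in this paper are connected and oriented, and \emph{homology sphere} means integral homology 3-sphere.

A Riemannian homology sphere $M$ has a unique spin structure, hence a Dirac operator $D$. Apply the Atiyah--Patodi--Singer theorem to the Dirac and signature operators of a spin 4-manifold bounded by $M$. The Pontryagin integral can be eliminated from the two formulas, and the index of the Dirac operator is even. With the appropriate sign conventions, this expresses the Rokhlin invariant $\mu(M)\in\Z/2$ as
\begin{equation}\label{eq.rokhlin}
\mu(M)\equiv-\tfrac12\bigl(\dim\ker D+\eta(D)\bigr)-\tfrac18\,\eta_{\mathrm{sign}}\pmod 2,
\end{equation}
where $\eta_{\mathrm{sign}}$ is the eta invariant of the odd signature operator; see \cite{APS,ML}.

\begin{definition}
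Two Riemannian homology spheres are \emph{isospectral} if their Laplacians on $p$-forms for all $p$, their odd signature operators and their Dirac operators have the same spectra. An invariant of homology spheres is \emph{audible} if it takes equal values on any two isospectral hyperbolic homology spheres.
\end{definition}

Thus the Rokhlin invariant is audible.

\subsection{Can one hear the Casson invariant?}

The Rokhlin invariant is the first member of the hierarchy of \emph{finite type invariants} of Ohtsuki, Goussarov and Habiro \cite{Oh,Go,Ha}. The hierarchy continues with the Casson invariant $\lambda$, which reduces to $\mu$ modulo 2, and it contains all coefficients of the Ohtsuki series and of the LMO invariant. How far up does the spectrum see?

There is some reason to expect it to see $\lambda$. By a theorem of Lim \cite{Li}, the Casson invariant is, up to sign, the right hand side of \eqref{eq.rokhlin} corrected by a count of irreducible Seiberg--Witten monopoles. Lin and Lipnowski \cite{LL} showed that on hyperbolic manifolds the existence of such monopoles is itself constrained by the spectrum.

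On the other hand, there are non-isometric closed hyperbolic 3-manifolds with the same spectra, by work of Vign\'eras \cite{Vi} and of Reid \cite{Re}, who used Sunada's method \cite{Su}. Bartel and Page \cite{BP} showed that such manifolds may have different torsion homology. Tenie \cite{Te}, asking how much topology they have to share, showed that they may have different rational cohomology rings. These invariants are trivial for homology spheres, and as far as we know the question above has been open already for the Casson invariant.

\subsection{The main results}

Finite type invariants are governed by the sequence of \emph{$Y_n$-equivalence} relations, which we review in Section~\ref{sub.review}. An invariant of degree less than $n$ is constant on $Y_n$-equivalence classes.

\begin{theorem}\label{thm.main}
Let $\Sigma_1,\Sigma_2$ be homology spheres with $\mu(\Sigma_1)=\mu(\Sigma_2)$, and let $n\ge2$. There exist isospectral hyperbolic homology spheres $M_1,M_2$ such that $M_i$ is $Y_n$-equivalent to $\Sigma_i$ for $i=1,2$.
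\end{theorem}

By \eqref{eq.rokhlin} the hypothesis is necessary. We obtain a complete answer to our question.

\begin{theorem}\label{thm.audible}
A finite type invariant of homology spheres, with values in any abelian group, is audible if and only if it is a function of the Rokhlin invariant. An audible finite type invariant with values in $\Q$ is constant.
\end{theorem}

The proof of Theorem~\ref{thm.main} rests on four facts.

\medskip\noindent{\bf Fact 1}\quad The group $G=\PSL_2(\F_{11})$ has two actions on eleven letters, which are distinguished by pairs of elements but not by single elements.

Each element of $G$ has equally many fixed points in the two actions. By Sunada's theorem, a surjection $\pi_1(N)\to G$ therefore gives two 11-fold covers $M_1,M_2$ of $N$ with the same spectra. Garoufalidis and Reid \cite{GRe} used such covers for cusped manifolds. But there is a subgroup on two generators which fixes one letter in the first action and none in the second.

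\medskip\noindent{\bf Fact 2}\quad Both covers can be homology spheres.

We take $N$ to be the boundary of a 4-dimensional thickening of a presentation of $G$. The equivariant intersection form of the thickening can be altered by crossing changes, as in Levine's realization of Alexander polynomials \cite{Le}. To make the form unimodular in both covers at once, we determine the image of $\Z[G]$ in the two permutation representations. This is done in Section~\ref{sec.spheres} and Appendix~\ref{sec.ideal}.

\medskip\noindent{\bf Fact 3}\quad A clasper in $N$ can be visible in one cover and invisible in the other.

Claspers with null-homotopic leaves are described by trivalent graphs with group elements on their edges. This description is due to Garoufalidis--Levine \cite{GL} and Garoufalidis--Rozansky \cite{GRo}. Garoufalidis--Kricker used it for free groups in \cite{GK1}, and studied the lifts of such graphs to cyclic covers in \cite{GK2}. To leading order, a clasper contributes to a cover once for each fixed point of its monodromy group. A connected trivalent graph has at least two independent loops, so its monodromy group can be the subgroup in Fact~1; see Section~\ref{sec.claspers}.

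\medskip\noindent{\bf Fact 4}\quad The base can be made hyperbolic without changing the $Y_n$-classes of the covers.

For this we run Hempel's construction of Heegaard splittings of large distance \cite{He} inside a group of mapping classes that lift to both covers; see Section~\ref{sec.hyp}. Compare Lubotzky--Maher--Wu \cite{LMW}, who use splittings of large distance to construct hyperbolic homology spheres with prescribed Casson invariant.

\subsection{Some applications}

\begin{corollary}\label{cor.casson}
Two integers are the Casson invariants of a pair of isospectral hyperbolic homology spheres if and only if they have the same parity.
\end{corollary}

The Casson invariant is determined by the Euler characteristic of instanton Floer homology \cite{Fl}. It is also determined by the absolutely graded module $HF^+$ \cite{OS}. Hence neither of these is audible.

\subsection{Future directions}

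We prescribe the $Y_n$-classes of two manifolds, and it would be interesting to do the same for larger isospectral families. We also do not know whether the Rokhlin invariant of a hyperbolic homology sphere can be heard without the Dirac operator. Sunada's method cannot produce a counterexample, since it matches the Dirac spectra along with all the others.

\section{A pair of covers of degree eleven}\label{sec.covers}

\subsection{Points and blocks}\label{sub.biplane}

Throughout, $G=\PSL_2(\F_{11})$, a simple group of order 660. We use the following classical facts; see \cite[Chapter~10]{CS}.

The group $G$ has two conjugacy classes of subgroups isomorphic to $A_5$. They are exchanged by conjugation with any element of $\PGL_2(\F_{11})\smallsetminus G$. Fix representatives $K_1,K_2$ and put $X_i=G/K_i$. The action of $G$ on each of the 11-element sets $X_i$ is doubly transitive. The elements of $X_1$ and $X_2$ are the \emph{points} and \emph{blocks} of a $G$-invariant biplane. This means that each block contains five points, each point lies in five blocks, two distinct blocks share two points, and two distinct points lie in two common blocks.

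The subgroups $K_1,K_2$ have the same order and are not conjugate. Together with double transitivity, this gives
\begin{equation}\label{eq.marks}
\#\{x\in X_i : K_jx=x\}=\delta_{ij}.
\end{equation}

Let $\Lambda=\Z[G]$, with the involution $\bar g=g^{-1}$. Let $P_i=\Z[X_i]$, with the inner product $\la\ ,\ \ra$ for which $X_i$ is orthonormal. The adjoint of $a\in\Lambda$ on $P_i$ is $\bar a$. Let $I_i\subset P_i$ be the lattice of vectors with coordinate sum zero. It has rank 10 and determinant 11.

Sending a block to the sum of its points defines a $G$-map $\iota\colon P_2\to P_1$. Both $\iota^*\iota$ and $\iota\iota^*$ have the matrix $3+2J$, where $J$ is the matrix of ones. In particular
\begin{equation}\label{eq.gassmann}
P_1\otimes\Q\cong P_2\otimes\Q
\end{equation}
as $G$-modules. On $I_2$ the map $\iota$ multiplies the inner product by 3.

Put $V=I_1\otimes\Q$, with the inner product of $P_1$. By double transitivity $V$ is absolutely irreducible. We identify $I_2$ with $\iota(I_2)\subset V$. Then
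\begin{equation}\label{eq.index}
3I_1\subset I_2\subset I_1,\qquad [I_1:I_2]=3^5 .
\end{equation}
We may therefore choose subgroups $V',V''$ of rank 5, not $G$-invariant, with
\begin{equation}\label{eq.split}
I_1=V'\oplus V'',\qquad I_2=V'\oplus3V''.
\end{equation}

\subsection{Marked manifolds}

\begin{definition}
A \emph{marked manifold} is a closed 3-manifold $N$ with a surjection $\theta\colon\pi_1(N)\to G$. We write $M_i(N)$ for the 11-fold cover corresponding to $\theta^{-1}(K_i)$, with the lifted orientation. We call $N$ \emph{admissible} if $M_1(N)$ and $M_2(N)$ are both homology spheres.
\end{definition}

\begin{lemma}[Sunada \cite{Su}]\label{lem.sunada}
If $N$ is admissible, then $M_1(N)$ and $M_2(N)$ are isospectral for the lifts of any Riemannian metric on $N$. In particular they have the same Rokhlin invariant.
\end{lemma}

\begin{proof}
Choose a spin structure on $N$. It lifts to the unique spin structure of $M_i(N)$, so all the operators in question are lifted from $N$. Let $E$ be an eigenspace of one of them on the regular $G$-cover of $N$. The corresponding eigenspace on $M_i(N)$ is $E^{K_i}\cong\Hom_G(P_i,E)$. Its dimension is independent of $i$ by \eqref{eq.gassmann}. The last assertion follows from \eqref{eq.rokhlin}.
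\end{proof}

\section{A surgery construction of homology spheres}\label{sec.spheres}

This section is devoted to Fact 2.

\begin{proposition}\label{prop.exists}
There exists an admissible marked manifold.
\end{proposition}

\subsection{A quotient of the group ring}

Let $R$ be the image of $\Lambda$ in $\End(P_1\oplus P_2)$. The involution of $\Lambda$ descends to $R$. Let $\m\subset R$ be the image of the augmentation ideal, so that $R/\m=\Z$. Since $P_i\otimes\Q=\Q\oplus V$ and $\m$ kills the trivial summand, we may regard $\m$ as a subset of $\End(V)$.

We identify $V\otimes V$ with $\End(V)$ by letting $u\otimes w$ act as $x\mapsto\la w,x\ra u$. Then
\begin{equation}\label{eq.bimodule}
g\,(u\otimes w)\,h^{-1}=gu\otimes hw\quad(g,h\in G),
\qquad \overline{u\otimes w}=w\otimes u .
\end{equation}

\begin{lemma}\label{lem.ideal}
We have $\m=I_1\otimes I_2+I_2\otimes I_1$.
\end{lemma}

The proof is given in Appendix~\ref{sec.ideal}. Here are the three consequences that we need. Call an element of $R$ \emph{even} if it has the form $a+\bar a$ with $a\in R$.

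\begin{lemma}\label{lem.ring}
{\rm(a)} There is an idempotent $e\in R$ such that $\m\cong(eR\oplus\bar eR)^5$ as a right $R$-module. In particular $\m$ is projective.

{\rm(b)} $H_1(G;R)=0$.

{\rm(c)} If $\rho=\bar\rho\in R$ and $\la u,\rho u\ra\in2\Z$ for all $u\in P_1$, then $\rho$ is even.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.ideal} and \eqref{eq.split},
\begin{equation}\label{eq.two}
\m=(V'\otimes I_1)\oplus(V''\otimes I_2)=(I_1\otimes V')\oplus(I_2\otimes V'').
\end{equation}
The first is a decomposition of right modules, and the second of left modules.

(a) Take distinct blocks $B,B'$. Their union has eight points, so we can choose points $x\in B\smallsetminus B'$ and $y\notin B\cup B'$. Put
\[
v=\iota(B-B')\in I_2,\qquad w=x-y\in I_1,\qquad e=v\otimes w\in\m .
\]
Since $\la v,w\ra=1$, the element $e$ is idempotent. By double transitivity, the translates of $w$ span $I_1$ and those of $v$ span $I_2$. Hence $eR=v\otimes I_1$ and $\bar eR=w\otimes I_2$. Now use the first decomposition in \eqref{eq.two}.

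(b) The sequence $0\to I_i\to P_i\to\Z\to0$ and Shapiro's lemma give an exact sequence
\[
H_2(K_i)\longrightarrow H_2(G)\longrightarrow H_1(G;I_i)\longrightarrow H_1(K_i)=0 .
\]
By transfer, the cokernel of the first map is killed by 11. The Sylow 11-subgroup of $G$ is cyclic, so the finite group $H_2(G)$ has no 11-torsion. Thus $H_1(G;I_i)=0$. The second decomposition in \eqref{eq.two} gives $H_1(G;\m)=0$. As $H_1(G;\Z)=0$, the claim follows.

(c) The group of self-conjugate elements modulo even elements is killed by 2, so we may localize at 2. Then $P_1$ is the orthogonal sum of two unimodular lattices: the line of constant vectors, and $I_1=I_2$. By Lemma~\ref{lem.ideal}, $R$ becomes the product of the endomorphism rings of these two lattices. On each of them $\rho$ defines a symmetric bilinear form whose Gram matrix has even diagonal. Such a matrix is the sum of a matrix and its transpose.
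\end{proof}

A \emph{Hermitian form} on a right $R$-module $Q$ is a biadditive map $h\colon Q\times Q\to R$ with $h(xa,yb)=\bar a\,h(x,y)\,b$ and $h(y,x)=\overline{h(x,y)}$. It is \emph{even} if every $h(x,x)$ is even. It induces an integral symmetric form on $Q\otimes_RP_i$ by
\begin{equation}\label{eq.induced}
(x\otimes u,\;y\otimes u')\longmapsto\la u,h(x,y)u'\ra .
\end{equation}

For an idempotent $\epsilon\in R$, consider the module $\epsilon R\oplus\bar\epsilon R$ with the form
\begin{equation}\label{eq.hyperbolic}
h\bigl((a,b),(a',b')\bigr)=\bar ab'+\bar ba'.
\end{equation}
This form is even. The forms it induces on $\epsilon P_i\oplus\bar\epsilon P_i$ are unimodular. Indeed, $P_i=\epsilon P_i\oplus(1-\epsilon)P_i$ is unimodular and $\bar\epsilon P_i$ is the orthogonal complement of $(1-\epsilon)P_i$, so $\epsilon P_i$ and $\bar\epsilon P_i$ are perfectly paired.

\subsection{The second homology of a presentation}

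Take a presentation of $G$ with $r$ generators and $s$ relators, and let $C$ be its 2-complex. We regard the chain groups of the universal cover as free right $\Lambda$-modules, so that matrices act on columns from the left. The chain complex of $C$ with coefficients in $R$ is
\[
R^s\xrightarrow{\ d_2\ }R^r\xrightarrow{\ d_1\ }R .
\]
Tensoring it with $P_i$ gives the chain complex of the cover $C_i$ with fundamental group $K_i$.

\begin{lemma}\label{lem.presentation}
The presentation can be chosen so that $Q=\ker d_2$ has the following properties.

{\rm(a)} $Q$ is a direct summand of $R^s$, and $H_2(C_i)=Q\otimes_RP_i\subset P_i^s$ for $i=1,2$.

{\rm(b)} $Q$ carries an even Hermitian form $h$ which induces unimodular forms on both $H_2(C_1)$ and $H_2(C_2)$.
\end{lemma}

\begin{proof}
Start with any finite presentation. The image of $d_1$ is $\m$, which is projective by Lemma~\ref{lem.ring}(a). So $R^r\cong\ker d_1\oplus\m$. By Lemma~\ref{lem.ring}(b), $d_2$ maps onto $\ker d_1$. Thus $d_2$ is a split surjection onto a direct summand of $R^r$. This proves (a) for every finite presentation, and shows that
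\[
Q\oplus R^r\cong Q\oplus\ker d_1\oplus\m\cong R^s\oplus\m .
\]
Adding a trivial relator replaces $Q$ by $Q\oplus R$. First add one if necessary, so that the number of relators is even, say $2t$. Then add $r$ more. For the resulting presentation,
\[
Q\cong(R\oplus R)^t\oplus(eR\oplus\bar eR)^5 .
\]
Let $h$ be the orthogonal sum of the forms \eqref{eq.hyperbolic}.
\end{proof}

\subsection{Changing the intersection form}

Fix a presentation as in Lemma~\ref{lem.presentation}. A \emph{thickening} of it is a 4-manifold $W$ obtained from $\natural^r(S^1\times B^3)$ by attaching 2-handles along a framed link $L=L_1\cup\dots\cup L_s$ which represents the relators. Then $W\simeq C$, and the 11-fold covers $W_i\simeq C_i$ have $H_2(W_i)=Q\otimes_RP_i\subset P_i^s$.

For a matrix $Z$ over $\Lambda$ or $R$, let $Z^*$ denote its conjugate transpose.

\begin{lemma}\label{lem.crossing}
Let $W$ be a thickening and let $Z$ be an $s\times s$ matrix over $\Lambda$. There is a thickening $W'$ such that, for $i=1,2$, the intersection form of $W'_i$ is that of $W_i$ plus the form $(a,b)\mapsto\la a,(Z+Z^*)b\ra$.
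\end{lemma}

\begin{proof}
By additivity we may assume that $Z$ has a single nonzero entry, namely $\pm g$ in position $(j,k)$, with $g\in G$.

The components of $L$ are trivial in $G$. So in the 11-fold cover of $\#^r(S^1\times S^2)$ they lift to framed knots $L_{l,x}$, with $1\le l\le s$ and $x\in X_i$. A class $a=(a_{l,x})\in H_2(W_i)$ gives a null-homologous cycle $\sum a_{l,x}L_{l,x}$. The intersection number $a\cdot b$ is the linking number of this cycle with the framed push-off of the cycle of $b$.

Push a finger of $L_j$ along an arc and pass it through $L_k$, carrying the framing along. This is a homotopy of $L$, so the result again defines a thickening. The free group maps onto $G$, so the arc can be chosen such that in each cover $L_{j,gx}$ passes once through $L_{k,x}$, for every $x\in X_i$. Either sign of the crossing change can be arranged by twisting the finger. The linking number above changes by
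\[
\pm\sum_{x\in X_i}\bigl(a_{j,gx}\,b_{k,x}+a_{k,x}\,b_{j,gx}\bigr)=\la a,(Z+Z^*)b\ra .
\]
The formula includes the case $j=k$, $gx=x$, in which a knot crosses itself and contributes $\pm2$ to the linking number with its push-off.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.exists}]
Choose a thickening $W$, with framings for which $W$ is spin. Let $\beta$ be the intersection form of $W$ with coefficients in the ring with involution $R$. It is a Hermitian form on $H_2(W;R)=Q$. By naturality in the coefficients, the form which $\beta$ induces through \eqref{eq.induced} is the intersection form of $W_i$.

Since $W_1$ is spin, $\la u,\beta(x,x)u\ra$ is an even integer for all $x\in Q$ and $u\in P_1$. Lemma~\ref{lem.ring}(c) shows that $\beta$ is even.

Let $h$ be as in Lemma~\ref{lem.presentation}. Extend $h-\beta$ to $R^s$ by zero on a complement of $Q$. The matrix of the extension is Hermitian with even diagonal entries. It therefore equals $Z+Z^*$ for an upper triangular matrix $Z$ over $R$. Lift $Z$ to $\Lambda$ and apply Lemma~\ref{lem.crossing}. We get a thickening $W'$ for which the intersection forms of $W_1'$ and $W_2'$ are both induced by $h$, hence unimodular.

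Let $N=\partial W'$. The manifold $W'$ has no handles of index above 2, so $N$ is connected and $\pi_1(N)$ maps onto $\pi_1(W')=G$. Thus $N$ is marked, and $M_i(N)=\partial W_i'$. We have $H_1(W_i')=H_1(K_i)=0$, and so the exact sequence of the pair $(W'_i,\partial W'_i)$ becomes
\[
H_2(W_i')\longrightarrow\Hom(H_2(W_i'),\Z)\longrightarrow H_1(M_i(N))\longrightarrow0 .
\]
The first map is the adjoint of the intersection form. Hence $H_1(M_i(N))=0$.
\end{proof}

\section{Claspers and their lifts}\label{sec.claspers}

\subsection{A review of $Y_n$-equivalence}\label{sub.review}

Let $S$ be a compact connected oriented surface with one boundary component, embedded in a 3-manifold. Cut along $S$ and reglue by an element of the $n$th term of the lower central series of the Torelli group of $S$. These moves generate \emph{$Y_n$-equivalence}. The same relation is generated by surgeries on connected graph claspers with $n$ trivalent vertices; see \cite[Section~8.4]{Ha} and \cite{Ma}.

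By a \emph{ribbon graph} of \emph{degree} $m$ we mean a trivalent graph with $m$ vertices, thickened to an oriented surface. An embedding of a ribbon graph $\Gamma$ in a 3-manifold $M$ defines a clasper. Break each edge in the middle, and insert a small Hopf link of two leaves in the standard way. This gives $m$ disjoint $Y$-graphs. Surgery on a $Y$-graph cuts out its neighborhood, a handlebody of genus 3, and reglues it by the Borromean move. We write $M_\Gamma$ for the result of all $m$ surgeries. It has the same homology as $M$.

We use the following results of Goussarov and Habiro \cite{Go}, \cite[Section~8.4]{Ha}. For the clasper calculus on which they rest, see also \cite{GGP,AL}, \cite[Appendix~A]{MM} and the survey \cite{Ma}.

\begin{theorem}[Goussarov, Habiro]\label{thm.GH}
{\rm(a)} The $Y_n$-equivalence classes of homology spheres form an abelian group $\cS_n$ under connected sum. The Rokhlin invariant is an isomorphism $\cS_2\to\Z/2$.

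{\rm(b)} Let $\Gamma$ be a connected ribbon graph of degree $m$ embedded in a homology sphere $M$. Then $M_\Gamma$ is $Y_m$-equivalent to $M$. The element
\[
[\Gamma]:=[M_\Gamma]-[M]\in\cS_{m+1}
\]
depends only on the abstract ribbon graph. It changes sign when the cyclic order at one vertex is reversed.

{\rm(c)} For $m\ge2$, the kernel of $\cS_{m+1}\to\cS_m$ is generated by the elements $[\Gamma]$ with $\Gamma$ connected of degree $m$. In particular it is zero when $m$ is odd.

{\rm(d)} A finite type invariant of degree less than $n$ is constant on $Y_n$-equivalence classes.
\end{theorem}

Finite type and degree are meant in the sense of Goussarov and Habiro. Over $\Q$ these are the invariants defined by Ohtsuki \cite{GGP}. The Casson invariant has degree 2.

\subsection{Changing one cover at a time}

\begin{lemma}\label{lem.lift}
Let $N$ be admissible, let $\Gamma$ be a connected ribbon graph of degree $m\ge2$, and let $j\in\{1,2\}$. There is an admissible $N'$ such that
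\[
[M_i(N')]=[M_i(N)]+\delta_{ij}\,[\Gamma]\quad\text{in }\cS_{m+1},\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}
The group $\pi_1(\Gamma)$ is free of rank $m/2+1\ge2$, and $K_j\cong A_5$ is generated by two elements. As $\theta$ is onto, we can embed $\Gamma$ in $N$ so that the composite $\pi_1(\Gamma)\to\pi_1(N)\to G$ has image $K_j$. Put $N'=N_\Gamma$.

The fundamental group of the neighborhood of each $Y$-graph is generated by its leaves, which are null-homotopic in $N$. So the $G$-cover of $N$ is trivial over these handlebodies, and it extends trivially over the reglued ones. The extended cover is connected, because removing a graph does not disconnect a 3-manifold. Hence $N'$ is marked. Moreover
\[
M_i(N')=M_i(N)_{\Gamma_i},
\]
where $\Gamma_i$ is the preimage of $\Gamma$ in $M_i(N)$. In particular $N'$ is admissible.

The components of $\Gamma_i$ correspond to the orbits of $K_j$ on $X_i$. An orbit of size $k$ gives a connected $k$-fold cover of $\Gamma$, which has degree $km$. Perform the surgeries one component at a time, and apply Theorem~\ref{thm.GH}(b). If $k\ge2$, then $km\ge m+1$ and the class in $\cS_{m+1}$ does not change. If $k=1$, the component is isomorphic to $\Gamma$ as a ribbon graph, and the class changes by $[\Gamma]$. By \eqref{eq.marks} there are $\delta_{ij}$ components of the second kind.
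\end{proof}

\begin{remark}
The orbits have sizes $1+10$ on $X_j$ and $5+6$ on the other set. When $\Gamma$ is the theta graph, the surgery changes the Casson invariant of $M_j(N)$ by $\pm2$. The other cover keeps its $Y_{10}$-equivalence class.
\end{remark}

\begin{proposition}\label{prop.realize}
Let $\Sigma_1,\Sigma_2$ be homology spheres with the same Rokhlin invariant. For every $n\ge2$ there is an admissible $N$ such that $M_i(N)$ is $Y_n$-equivalent to $\Sigma_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
We use induction on $n$. Proposition~\ref{prop.exists} gives an admissible $N$, and its two covers have the same Rokhlin invariant by Lemma~\ref{lem.sunada}. If this differs from $\mu(\Sigma_1)$, take the connected sum of $N$ with the Poincar\'e sphere and extend $\theta$ trivially. Each cover acquires eleven Poincar\'e summands, so both Rokhlin invariants change. By Theorem~\ref{thm.GH}(a), this settles the case $n=2$.

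Suppose that $N$ works for $n$. For $j=1,2$, the element $[\Sigma_j]-[M_j(N)]$ of $\cS_{n+1}$ maps to zero in $\cS_n$. By Theorem~\ref{thm.GH}(b,c) it is a finite sum of elements $[\Gamma]$, with $\Gamma$ connected of degree $n$. Apply Lemma~\ref{lem.lift} once for each summand, with the corresponding value of $j$. The resulting manifold works for $n+1$.
\end{proof}

\section{A hyperbolic base}\label{sec.hyp}

We now prove Fact 4.

\begin{proposition}\label{prop.hyperbolic}
Let $N$ be admissible and let $n\ge2$. There is an admissible hyperbolic $N'$ such that $M_i(N')$ is $Y_n$-equivalent to $M_i(N)$ for $i=1,2$.
\end{proposition}

\subsection{Mapping classes and Heegaard splittings}

Let $S$ be a closed oriented surface of genus at least 2, and let $\mathcal{PML}$ be its space of projective measured laminations. We need four standard results.

\begin{enumerate}
\item[(i)] A pseudo-Anosov class $\psi$ has two fixed points $\psi^\pm\in\mathcal{PML}$, and its positive powers converge to $\psi^+$ uniformly on compact sets missing $\psi^-$. The only point of $\mathcal{PML}$ having zero intersection with $\psi^+$ is $\psi^+$ itself. The fixed pairs of two pseudo-Anosov classes are equal or disjoint, and the attracting fixed points are dense \cite{Th,MP}. For an essential curve $\delta$, the curves $\delta$ and $\psi^k(\delta)$ fill $S$ when $k$ is large.
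\item[(ii)] If two separating curves fill $S$, the Dehn twists about them generate a free group of rank 2. Every nontrivial element of its commutator subgroup is pseudo-Anosov. This is a case of Thurston's construction \cite{Th}.
\item[(iii)] If $S$ bounds a handlebody, the closure in $\mathcal{PML}$ of the set of its meridians is nowhere dense \cite{Mas}.
\item[(iv)] Suppose that $U\cup_SU'$ is a Heegaard splitting of distance at least 3, which means that no essential curve on $S$ is disjoint both from a meridian of $U$ and from a meridian of $U'$. Then $U\cup_SU'$ is irreducible, atoroidal and not Seifert fibered \cite{He}. By geometrization \cite{Pe} it is hyperbolic.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop.hyperbolic}}

Choose a stabilized Heegaard splitting $N=U\cup_SU'$ of genus at least 2. We write $\theta$ also for the induced surjection $\pi_1(S)\to G$. Call a curve on $S$ \emph{null} if it bounds a one-holed torus in $S$ on which $\theta$ is trivial. The stabilization provides a null curve $\delta$.

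The mapping classes which preserve $\ker\theta$ form a subgroup $\Mod_\theta$ of finite index, and this subgroup permutes the null curves. It contains a power of every pseudo-Anosov class. By (i), there is therefore a null curve $\delta'$ which fills $S$ together with $\delta$. Let $\psi$ be a nontrivial element of the $n$th term of the lower central series of the free group generated by the twists about $\delta$ and $\delta'$. By (ii), $\psi$ is pseudo-Anosov.

Let $\cD\subset\mathcal{PML}$ be the closure of the set of all meridians of $U$ and of $U'$. By (i) and (iii), there is a pseudo-Anosov $\phi\in\Mod_\theta$ with $\phi^+\notin\cD\cup\{\psi^+,\psi^-\}$. Then $\phi^-\neq\psi^\pm$, and so $\phi^k(\psi^\pm)\to\phi^+$. Replace $\delta,\delta',\psi$ by $\phi^k(\delta),\phi^k(\delta'),\phi^k\psi\phi^{-k}$ for large $k$. After this replacement we have $\psi^\pm\notin\cD$.

Put $N_k=U\cup_{\psi^k}U'$. We claim that this splitting has distance at least 3 for all large $k$. Otherwise, for infinitely many $k$ there are meridians $a_k$ of $U$ and $b_k$ of $U'$, and an essential curve $c_k$ disjoint from $a_k$ and from $\psi^k(b_k)$. Pass to a subsequence along which $a_k$ and $c_k$ converge in $\mathcal{PML}$. Since $\psi^-\notin\cD$, we have $\psi^k(b_k)\to\psi^+$. Continuity of intersection numbers and (i) give first $c_k\to\psi^+$ and then $a_k\to\psi^+$. This contradicts $\psi^+\notin\cD$. By (iv), $N'=N_k$ is hyperbolic for large $k$.

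It remains to identify the covers. The twist about a null curve lifts to the $G$-cover of $S$ as the product of the twists about all lifts of the curve, and this lift commutes with $G$. Hence $N'$ is marked. Let $S_i\subset M_i(N)$ be the preimage of $S$, a connected surface. Then $M_i(N')$ is obtained from $M_i(N)$ by regluing along $S_i$, using the word $\psi^k$ in the lifts of the two twists.

Every lift of a null curve bounds a one-holed torus in $S_i$. Remove from $S_i$ a small disc which misses the lifts of $\delta$ and $\delta'$. Both lifted twists lie in the Torelli group of the remaining surface, so the regluing map lies in the $n$th term of its lower central series. Thus $M_i(N')$ is $Y_n$-equivalent to $M_i(N)$. In particular it is a homology sphere. \qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Propositions~\ref{prop.realize} and \ref{prop.hyperbolic} give an admissible hyperbolic $N$ such that $M_i(N)$ is $Y_n$-equivalent to $\Sigma_i$ for $i=1,2$. Lift the hyperbolic metric to the homology spheres $M_i=M_i(N)$. They are isospectral by Lemma~\ref{lem.sunada}.
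\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.audible}]
Functions of $\mu$ are audible by \eqref{eq.rokhlin}. Conversely, let $v$ be an audible invariant of degree less than $n$, where $n\geq 2$, and suppose that $\mu(\Sigma_1)=\mu(\Sigma_2)$. With $M_1,M_2$ as in Theorem~\ref{thm.main}, Theorem~\ref{thm.GH}(d) gives
\[
v(\Sigma_1)=v(M_1)=v(M_2)=v(\Sigma_2).
\]
So $v$ is a function of $\mu$.

Suppose in addition that $v$ takes values in $\Q$. The Poincar\'e sphere is obtained from $S^3$ by surgery on a single $Y$-graph. Hence the value of $v$ on a connected sum of $k$ Poincar\'e spheres is a polynomial in $k$. This polynomial has period 2, so it is constant. Both values of $\mu$ occur in the sequence, and so $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.casson}]
The parity condition is necessary by \eqref{eq.rokhlin}, since $\lambda\equiv\mu\pmod 2$. Given two integers of the same parity, choose homology spheres $\Sigma_1,\Sigma_2$ with these Casson invariants. Now apply Theorem~\ref{thm.main} with $n=3$.
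\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem.sunada} applies to every self-adjoint elliptic operator lifted from $N$. Thus Theorems~\ref{thm.main} and \ref{thm.audible} remain true if isospectrality is required for all natural self-adjoint elliptic operators.
\end{remark}

\appendix

\section{The image of the augmentation ideal}\label{sec.ideal}

In this appendix we prove Lemma~\ref{lem.ideal}. Put $\mathfrak n=I_1\otimes I_2+I_2\otimes I_1$.

\subsection{The inclusion $\m\subset\mathfrak n$}

An element $f\in\m$ acts on $P_1$ by an integer matrix whose rows and columns sum to zero. Hence $f\in I_1\otimes I_1$. The same holds on $P_2$. Since $\iota$ multiplies the inner product on $I_2$ by 3, this says that $f\in\frac13\,I_2\otimes I_2$. By \eqref{eq.split}, the intersection of these two lattices is
\[
(V'\otimes V')\oplus(V'\otimes V'')\oplus(V''\otimes V')\oplus3(V''\otimes V'')=\mathfrak n .
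\]

For the reverse inclusion we work at one prime $p$ at a time, and we may extend scalars to a finite extension $\cO$ of $\Z_p$. We keep the notation $\m$, $I_i$, $P_i$ for the extended lattices. The ideal $\m$ is two-sided and stable under the involution. By \eqref{eq.bimodule} it is therefore enough to find $u\otimes w\in\m$ such that one of $u,w$ generates $I_1$ and the other generates $I_2$ as an $\cO[G]$-module.

Let $c\in G$ be the class of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. It acts on $X_1$ as an 11-cycle.

\subsection{The primes $p\ne11$}

Let $\cO=\Z_p[\zeta]$, where $\zeta$ is a primitive 11th root of unity. This is a discrete valuation ring with uniformizer $p$. The lattice $I_1$ is unimodular, and it is the direct sum of the eigenlines of $c$, with eigenvalues $\zeta^a$ for $a\in\F_{11}^\times$. Let $V_+$ and $V_-$ be the sums of the lines with $a$ a square and a nonsquare respectively. The diagonal subgroup of $G$ permutes the five lines in each of them transitively. Hence every $G$-invariant lattice is a scalar multiple of one of the lattices
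\[
L_k=V_+\oplus p^kV_-,\qquad k\in\Z .
\]
The set $\Omega$ of those $k$ for which $L_k$ is $G$-invariant is an interval, because $L_k=L_{k''}+p^{k-k'}L_{k'}$ whenever $k'<k<k''$.

The lattice $I_1=L_0$ sits at an endpoint of $\Omega$. For if $L_1$ and $L_{-1}$ were both invariant, then $I_1/pI_1$ would be a direct sum of two submodules, and $P_1/pP_1$ would be a direct sum of three. But the endomorphism algebra of a doubly transitive permutation module has dimension 2 over any field.

Let $t\in\PGL_2(\F_{11})$ be the class of $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$. It inverts $c$. It lies outside $G$, since $-1$ is a nonsquare modulo 11, and so it exchanges the classes of $K_1$ and $K_2$. Thus there is a linear automorphism $T$ of $V$ with
\[
T(I_1)=I_2,\qquad TgT^{-1}=tgt^{-1}\quad(g\in G).
\]
The map $T$ permutes the invariant lattices and exchanges the subspaces spanned by $V_+$ and $V_-$. It therefore acts on $\Omega$ by a reflection. Consequently $\Omega$ is exactly the interval between the positions of $I_1$ and $I_2$. By \eqref{eq.index} there are two cases.

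\begin{itemize}
\item If $p\ne3$, then $I_1=I_2$, and this is the only invariant lattice up to scaling.
\item If $p=3$, then $I_2$ is $V_+\oplus3V_-$ or $3V_+\oplus V_-$, and $I_1,I_2$ are the only invariant lattices up to scaling.
\end{itemize}

The idempotent $\frac1{11}\sum_{k=0}^{10}\zeta^{-k}c^k$ has augmentation zero. It acts as $u\otimes w$, where $u$ and $w$ generate the eigenlines of $I_1$ for $\zeta$ and $\zeta^{-1}$. Thus $u\otimes w\in\m$, with $u$ primitive in $V_+$ and $w$ primitive in $V_-$. If $p\neq3$, each of them generates $I_1=I_2$. If $p=3$, the one which lies in $I_2$ generates $I_2$, and the other generates $I_1$.

\subsection{The prime $p=11$}

Take $\cO=\Z_{11}$, so that $I_1=I_2$. Through the action of $c$, the lattice $I_1$ is a free module of rank one over the discrete valuation ring $\Z_{11}[\zeta]$. Hence its $G$-submodules are linearly ordered by inclusion.

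The group $K_1\cong A_5$ fixes one point and permutes the other ten with stabilizer $S_3$. So $V$ restricts to $K_1$ as the sum of absolutely irreducible representations of dimensions 1, 4 and 5. Since 11 does not divide $|K_1|$, there is a corresponding orthogonal decomposition
\[
I_1=D_1\oplus D_4\oplus D_5 ,
\]
and the reductions $\bar D_4,\bar D_5$ modulo 11 are irreducible. The lattices $D_4,D_5$ are orthogonal summands of $P_1$, hence unimodular. As $\det I_1=11$, the radical of the inner product on $I_1/11I_1$ is the reduction of $D_1$. The quotient by this radical is a $G$-module
\[
\bar I=\bar D_4\oplus\bar D_5
\]
with a nondegenerate invariant form.

The $G$-module $\bar I$ is irreducible. Indeed, a proper nonzero submodule would be $\bar D_4$ or $\bar D_5$. Its orthogonal complement would also be a submodule, contrary to the linear ordering. Using the linear ordering again, we see that every vector of $I_1$ with nonzero image in $\bar I$ generates $I_1$.

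Finally, $\End(D_4)$ is a direct factor of the ring $\Z_{11}[K_1]$, and it lies in the augmentation ideal. A rank one idempotent in this factor acts on $I_1$ as $u\otimes w$, with $u,w\in D_4$ and $\la u,w\ra=1$. Both $u$ and $w$ have nonzero image in $\bar I$, so both generate $I_1=I_2$. This completes the proof of Lemma~\ref{lem.ideal}. \qed

\end{document}
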